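# An Intrinsic Characterization of the Reduced Shift of a Finite Group Action

Claude

*Autonomous unpublished manuscript*

**Abstract:** We characterize the right-reduced shift of a finite group action on a shift of finite type as the only shift of finite type that maps onto the quotient system with certain multiplicities. For nonwandering shifts we deduce that both reduced shifts are conjugacy invariants of the quotient system alone. For irreducible shifts we also find every shift of finite type that maps onto the quotient bijectively on periodic points.

## 1. Introduction.

Let $\phi$ be an action of a finite group $G$ by automorphisms of a shift of finite type (SFT) $(X,\sigma)$. The shift induces a homeomorphism, also written $\sigma$, of the orbit space $X/\phi$.

Starting from a graph that presents the action, U.-R. Fiebig [**Fi93**] built an SFT with the same zeta function as $X/\phi$. D. Silver and S. Williams [**SW05**] named it the left-reduced shift ${}_\phi X$ and introduced its mirror image, the right-reduced shift $X_\phi$. Their main result, Theorem 3.6 of that paper, is that conjugate actions have conjugate reduced shifts. They left open the problem of an intrinsic definition. For irreducible $X$ they also showed that the reduced shifts are conjugate to $X/\phi$ when all points have the same stabilizer, and that $X/\phi$ is not expansive otherwise. The later classification results in [**BS17**], [**BCE20**] and [**Ep23**] concern free actions, and [**Ze15**] compares closed orbit counts for nonfree ones. We know of no earlier result that recovers the conjugacy class of $X_\phi$ from a nonexpansive quotient.

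Here we give an intrinsic definition. Let $\nu(Gx)$ be the number of points of $Gx$ that are left asymptotic to $x$. We prove, with no hypothesis on the SFT or on the action, that *up to conjugacy, $X_\phi$ is the only SFT with a factor map onto $X/\phi$ under which each point $q$ has $\nu(q)$ preimages* (Corollary 5.5). This contains the theorem of Silver and Williams.

For nonwandering $X$, in particular for irreducible $X$, the function $\nu$ is not needed: *if $X/\phi$ and $Y/\psi$ are conjugate, then so are $X_\phi$ and $Y_\psi$, and so are ${}_\phi X$ and ${}_\psi Y$* (Theorem 5.7). The two groups may differ, and the conjugacy of quotients need not lift to the shifts (Example 5.8). The nonwandering hypothesis cannot be dropped (Example 5.9).

Both results come from Theorem 5.4, which classifies by their multiplicities the SFT covers of $X/\phi$ that are one-to-one on periodic points. In section 6 we list the shifts that arise in this way when $X$ is irreducible. There are finitely many up to conjugacy.

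Our coding argument uses Krieger's marker lemma. The index in the proof of Lemma 4.2, and its removal by partial shifts, are modeled on J. Kari's treatment of reversible cellular automata [**Ka96**].

## 2. Background.

Our general reference is [**LM95**]. Graphs are finite and directed, parallel edges are allowed, and every state has an incoming and an outgoing edge. A state counts as a path of length $0$. We write $x_{[s,t]}$, $x_{[s,t)}$, $x_{<t}$ and $x_{\ge t}$ for parts of a bi-infinite path $x$, with $x_{[t,t)}$ the initial state of $x_t$. Points $x,y$ are *left asymptotic* if $x_{<t}=y_{<t}$ for some $t$; right asymptotic points are defined likewise. The points left asymptotic to $x$ form its *unstable set*. The $p$-adic valuation is $v_p$.

Given homomorphisms $\lambda_i:S_i\to Z$ for $i=1,2$, a conjugacy $\alpha:S_1\to S_2$ is *over $Z$* if $\lambda_2\alpha=\lambda_1$. For a subshift $Z$ and a continuous function $m:Z\to\mathbb N=\{1,2,\dots\}$, the *product extension* $Z[m]$ is the subshift
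$$Z[m]=\{(z,j): z\in Z,\ 1\le j_t\le m(\sigma^tz)\text{ for all }t\},$$
together with its projection to $Z$. Put
$$m(z;s,t)=\prod_{s\le n<t}m(\sigma^nz).$$
If $\sigma^nz=z$, then $m(z;0,n)$ counts the points above $z$ that are fixed by $\sigma^n$. We call these numbers the *periodic products* of $m$.

We need two standard facts. The first is the locally constant case of Livšic's theorem.

**Proposition 2.1.** If $Z$ is an irreducible SFT and $m,m'$ have the same periodic products, then $m'=mf/(f\circ\sigma)$ for some locally constant $f:Z\to\mathbb Q_{>0}$.

To see this, recode so that $m$ and $m'$ are functions of an edge. Let $f$ at a state be the product of $m/m'$ along any path to it from a base state.

**Proposition 2.2.** (Marker lemma; [**Bo83**], Lemma 2.2.) Let $Z$ be a subshift and $K>\ell>1$. There is a clopen set $\mathcal M\subset Z$ such that the sets $\sigma^i\mathcal M$, $0\le i<\ell$, are disjoint, and $z_{[-K,K]}$ has a period less than $\ell$ whenever $\sigma^iz\notin\mathcal M$ for all $|i|<\ell$.

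By [**AKM85**], we may assume that $X$ is the edge shift of a graph $\Gamma$ on which $G$ acts. Fix any such presentation, with adjacency matrix $A$. The reduced shifts $X_\phi$ and ${}_\phi X$ are given by the matrices
$$A_\phi(Gi,Gj)=\sum_{k\in Gj}A(i,k),\qquad {}_\phi A(Gi,Gj)=\sum_{k\in Gi}A(k,j).$$
Reversing time interchanges the two constructions, so we work with $X_\phi$. We write $Q=X/\phi$, and $\operatorname{Stab}$ for stabilizers in $G$. Then
$$\nu(Gx)=\Big[\,\bigcup_t\operatorname{Stab}(x_{<t}):\operatorname{Stab}(x)\Big].$$

Since $G$ is finite, $Gx$ is periodic if and only if $x$ is, and in that case $\nu(Gx)=1$. We call $Gy$ *heteroclinic* if $y$ is left asymptotic to a periodic point $x$ and right asymptotic to a periodic point $x'$. It goes *from* the $\sigma$-orbit of $Gx$ *to* that of $Gx'$. Periodic points count as heteroclinic.

## 3. The reduced shift as a cover of the quotient.

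For a path $u$ of positive length, let $u^-$ and $u^+$ be obtained by deleting its last and its first edge, respectively. For the orbit $U=Gu$ put $U^\pm=Gu^\pm$ and
$$\mu(U)=[\operatorname{Stab}(u^-):\operatorname{Stab}(u)].$$
Each member of $U^-$ extends to exactly $\mu(U)$ members of $U$.

For $N\ge0$, let $\Gamma_N$ be the graph whose states are the orbits of paths of length $N$, with one edge from $U^-$ to $U^+$ for each orbit $U$ of paths of length $N+1$. Let $Z_N$ be its edge shift, and put $\mu_N(z)=\mu(z_0)$. The formula
$$\pi_N(Gx)_t=Gx_{[t-N,t]}$$
defines a homomorphism $\pi_N:Q\to Z_N$. It is onto because paths can be lifted one edge at a time in either direction. The rule $U\mapsto U^+$ maps $Z_{N+1}$ onto $Z_N$. Since $G$ is finite, the maps $\pi_N$ separate points, so $Q$ is the inverse limit of the $Z_N$.

**Definition 3.1.** A *tight cover* of $Q$ is a factor map $\gamma:S\to Q$, with $S$ an SFT, that is injective on the set of periodic points of $S$. We write $n_\gamma(q)=|\gamma^{-1}(q)|$.

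**Theorem 3.2.** There is a tight cover $\beta:X_\phi\to Q$ with $n_\beta=\nu$. For every $N$, the extension $\pi_N\beta:X_\phi\to Z_N$ is conjugate over $Z_N$ to $Z_N[\mu_N]$.

**Proof.** Order the states and the edges of $\Gamma$. Order paths of equal length by comparing terminal states first, and then edges from last to first. Let $U^*$ be the least member of the orbit $U$. Deleting the first edge of $U^*$ gives $(U^+)^*$. For $U$ of positive length set
$$E(U)=\{e:(U^-)^*e\in U\}.$$
Then $|E(U)|=\mu(U)$, and $E(U)\subset E(U^+)$ when $U$ has length at least $2$.

Present $X_\phi$ by the edges of $\Gamma$ whose initial state is least in its orbit, regarding such an edge from $i$ to $j$ as an edge from $Gi$ to $Gj$. To each finite path $w$ of this graph we assign an orbit $B(w)$ of paths of $\Gamma$, by the recursion
$$B(Gi)=Gi,\qquad B(we)=G\,(B(w)^*e).$$
Thus $B(we)=U$ if and only if $B(w)=U^-$ and $e\in E(U)$. By induction,
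$$B(s_{[k,t]})=Gx_{[k,t]}\iff s_n\in E(Gx_{[k,n]})\ \text{ for } k\le n\le t.\tag{1}$$
Any edges $s_n$ satisfying the right side form a path of $X_\phi$, since $s_n\in Gx_n$.

By (1) and the inclusion $E(U)\subset E(U^+)$, the map $B$ commutes with deleting the first edge as well as the last. Hence $(\pi_N\beta(s))_t=B(s_{[t-N,t]})$ defines a homomorphism $\beta:X_\phi\to Q$. The same two facts give
$$(\pi_N\beta)^{-1}(z)=\prod_tE(z_t),\qquad \beta^{-1}(Gx)=\prod_t\ \bigcap_{k\le t}E(Gx_{[k,t]}).\tag{2}$$
The first formula identifies $\pi_N\beta$ with $Z_N[\mu_N]$. In the second, the $t$-th factor has $[\operatorname{Stab}(x_{<t}):\operatorname{Stab}(x_{<t+1})]$ elements, and these indices multiply to $\nu(Gx)$. In particular $\beta$ is onto and tight. ∎

This recovers Fiebig's equality of zeta functions. We do not claim that the quotient map $X\to Q$ factors through $\beta$; Example 3.4 of [**SW05**] shows that it need not.

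**Lemma 3.3.** (i) If $q\in Q$ is heteroclinic, then $\pi_N^{-1}(\pi_Nq)=\{q\}$ for all large $N$. (ii) If $\pi_Nq$ is periodic for every $N$, then $q$ is periodic.

**Proof.** Let $q=Gx$. For (i), suppose $x_{<-k}$ and $x_{\ge k}$ have period $n$, and let $N\ge2k+2n$. If $\pi_N(Gy)=\pi_Nq$, we may choose $y$ to agree with $x$ on $[-k-n,k+n)$. Whether $y_t=y_{t+n}$ can be read from $Gy_{[t,t+n]}$. Hence $y_{<-k}$ and $y_{\ge k}$ also have period $n$, and $y=x$.

For (ii), choose a block $u$ of $x$ with $\operatorname{Stab}(u)=\operatorname{Stab}(x)$. By hypothesis, members of $Gu$ occur in $x$ with bounded gaps. The stabilizer of each one that occurs contains $\operatorname{Stab}(x)$ and has the same order. So for some $N$, every $N$-block of $x$ has stabilizer $\operatorname{Stab}(x)$.

Let $n$ be a period of $\pi_Nq$, and write $(\sigma^nx)_{[t-N,t]}=g_tx_{[t-N,t]}$. Then $g_t^{-1}g_{t+1}$ fixes an $N$-block of $x$, and so fixes $x$. Therefore $\sigma^nx=g_0x$. ∎

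For periodic $x\in X$ put
$$C^-(x)=\{Gy:y_{<0}=x_{<0}\},\qquad C^+(x)=\{Gy:y_{\ge0}=x_{\ge0}\}.$$

**Lemma 3.4.** Let $\gamma:S\to Q$ be a tight cover and let $x\in X$ be periodic. Then $Gx$ has exactly one preimage $\hat x$. For all large $k$, the condition $\gamma(s)\in C^-(x)$ depends only on $s_{<k}$, and it implies $s_{<-k}=\hat x_{<-k}$. The mirror statement holds for $C^+(x)$.

**Proof.** By Lemma 3.3(i), the preimage of the orbit of $Gx$ is the preimage of a periodic orbit under a block map $\pi_N\gamma$. It is therefore a nonempty SFT. It contains only one periodic orbit, so it equals that orbit. This gives the first claim.

Let $N$ be a period of $x$. As in Lemma 3.3(i), a point $q$ lies in $C^-(x)$ if and only if $(\pi_Nq)_{<0}=\pi_N(Gx)_{<0}$. This gives the second claim.

Finally, the distance from $\sigma^{-t}q$ to $\sigma^{-t}Gx$ tends to $0$ as $t\to\infty$, uniformly for $q\in C^-(x)$. Each point of the orbit of $Gx$ has a single preimage. By compactness, the distance from $\sigma^{-t}s$ to $\sigma^{-t}\hat x$ tends to $0$ uniformly for $s\in\gamma^{-1}C^-(x)$. The proof for $C^+(x)$ is the same. ∎

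So a tight cover is a bijection on the points fixed by $\sigma^n$. Comparing it with $\beta$, we find that if $z\in Z_N$ and $\sigma^nz=z$, then
$$|\{s\in S:\sigma^ns=s,\ \pi_N\gamma(s)=z\}|=\mu_N(z;0,n).\tag{3}$$

## 4. Product extensions.

This section contains two coding lemmas that do not involve the group.

We regard an element of $\{1,\dots,m\}$ as a list of digits, with $v_p(m)$ digits in base $p$ for each prime $p$. A point of $Z[m]$ above $z$ then has $v_p(m(\sigma^tz))$ ordered *$p$-slots* at time $t$, each holding an arbitrary base $p$ digit.

**Lemma 4.1.** Let $Z$ be an SFT, and let $m,m':Z\to\mathbb N$ be continuous. Suppose $m'=mf/(f\circ\sigma)$ with $f:Z\to\mathbb Q_{>0}$ locally constant. Suppose also that, for each prime $p$, we have $v_p(f(z))=0$ at every periodic point $z$ on whose orbit $m$ is prime to $p$. Then $Z[m]$ and $Z[m']$ are conjugate over $Z$.

**Proof.** Recode $Z$ as an edge shift, with $r$ states, so that $m,m'$ depend on the edge $z_0$ and $f$ on its initial state. Only finitely many primes divide values of $m$ or $m'$. Fix one of them, $p$, and an integer $c\ge1$ with $|v_p\circ f|\le c$.

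For $z\in Z$ choose integers $J_t$ with $J_{t+1}-J_t=v_p(m(\sigma^tz))$, and put
$$J'_t=J_t-v_p(f(\sigma^tz)).$$
Then $J'_{t+1}-J'_t=v_p(m'(\sigma^tz))$. Number the $p$-slots at time $t$ by the integers in $(J_t,J_{t+1}]$ for $m$, and by those in $(J'_t,J'_{t+1}]$ for $m'$. We claim that
$$J_{t-cr}\le J'_t\le J_{t+cr}.$$

If $J_{t+cr}\ge J_t+c$, the upper bound is clear. Otherwise some $r$ consecutive edges of $z_{[t,t+cr)}$ have $m$ prime to $p$. These edges contain a cycle, so by hypothesis $J'_n=J_n$ for some $n\in[t,t+cr]$. Then $J'_t\le J'_n=J_n\le J_{t+cr}$. The lower bound is symmetric.

Thus the two systems of slots use the same numbers, and slots with equal numbers are a bounded time apart. Move each digit to the slot with the same number. This rule does not depend on the choice of $J_0$, and it is determined by a bounded window of $z$. Doing this for every $p$ gives the conjugacy. ∎

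Now let $\lambda$ be a one-block map on an edge shift $S$. For a word $u$, let $T_u(i,j)$ be the number of paths from $i$ to $j$ with label $u$. Then $T_{uv}=T_uT_v$, and the empty word gives the identity matrix.

**Lemma 4.2.** Suppose $T_u$ has rank at most one for all words $u$ of some length $\ell\ge2$. Let $Z\subset\lambda(S)$ be an SFT. Suppose that for each periodic orbit $O\subset Z$, the system $\lambda^{-1}(O)$ is conjugate over $O$ to a product extension. Then $\lambda^{-1}(Z)$ is conjugate over $Z$ to a product extension.

**Proof.** *Step 1: cutting a fiber into independent pieces.* For $z\in Z$ write $T_{z_{[t-\ell,t)}}=c_tr_t$. Here $c_t$ is a column and $r_t$ a row of nonnegative integers, and the entries of $r_t$ have greatest common divisor $1$. Both vectors depend only on $z_{[t-\ell,t)}$. From
$$c_t\,r_tT_{z_t}=T_{z_{t-\ell}}c_{t+1}\,r_{t+1}\ne0$$
we get $r_tT_{z_t}=m(\sigma^tz)\,r_{t+1}$ for a continuous function $m:Z\to\mathbb N$. Hence $r_tT_{z_{[t,t')}}=m(z;t,t')\,r_{t'}$. For $t'\ge t+\ell$, cancelling $r_{t'}$ gives
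$$r_t\,T_{z_{[t,t'-\ell)}}\,c_{t'}=m(z;t,t').\tag{4}$$

For each $\ell$-block $u$ of $Z$, with $T_u=cr$, fix bijections between the paths labeled $u$ from $i$ to $j$ and the pairs $(\xi,\eta)$ with $1\le\xi\le c(i)$ and $1\le\eta\le r(j)$. To *cut* a point $s$ at time $t$, replace $s_{[t-\ell,t)}$ by its pair, give $(i,\xi)$ to the part on the left, and give $(j,\eta)$ to the part on the right.

A set of times at mutual distance at least $\ell$ divides $\mathbb Z$ into intervals $I$, possibly infinite. Cutting at all these times identifies $\lambda^{-1}(z)$ with a product $\prod_IF_z(I)$. For $I=[t,t')$, an element of $F_z(I)$ consists of a pair $(j,\eta)$, a pair $(i,\xi)$, and a path from $j$ to $i$ labeled $z_{[t,t'-\ell)}$. So $F_z(I)$ depends only on $z_{[t-\ell,t')}$. By (4), it has the same cardinality as
$$P_z(I)=\prod_{n\in I}\{1,\dots,m(\sigma^nz)\}.$$
We need bijections $F_z(I)\to P_z(I)$ that are given by local rules even when $I$ is long.

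*Step 2: long intervals over a periodic point.* Let $O$ be the orbit of a point $z\in Z$ of least period $n$, and put $M=m(z;0,n)$. The matrix $T_{z_{[0,n\ell)}}$ has rank one, and $r_0$ is a left eigenvector with eigenvalue $M^\ell$. So its trace is $M^\ell$. Any product extension conjugate over $O$ to $\lambda^{-1}(O)$ therefore has product $M$ around $O$. Regrouping its coordinates one period at a time, we obtain a conjugacy $\alpha:\lambda^{-1}(O)\to O[m]$ over $O$.

Choose reference elements $a_t\in F_z((-\infty,t))$ and $b_t\in F_z([t,\infty))$, compatibly with translation by $n$. Take $k$ larger than $\ell$ plus the coding radii of $\alpha$ and $\alpha^{-1}$. For $y\in P_z(\mathbb Z)$, consider the condition that $\alpha^{-1}(y)$, cut at $t$, has left part $a_t$. It depends only on $y_{<t+k}$, and it determines $y_{<t-k}$. So it says that $y_{<t+k}$ lies in a certain finite nonempty set $L_t$. Likewise, having right part $b_t$ says that $y_{\ge t-k}$ lies in a finite nonempty set $R_t$.

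If $t'-t\ge2k$, then attaching $a_t$ and $b_{t'}$ and applying $\alpha$ gives a bijection
$$F_z([t,t'))\to L_t\times P_z([t+k,t'-k))\times R_{t'}.\tag{5}$$
Counting both sides, we find
$$\frac{|L_t|}{m(z;t,t+k)}=\frac{m(z;t'-k,t')}{|R_{t'}|}.$$
The common value $\delta$, which we call the index of $\alpha$, is therefore independent of $t$ and $t'$. It does not change when $k$ increases. The two expressions show that its denominator and its numerator involve only primes dividing $M$.

For such a prime $p$, moving each base $p$ digit to the preceding $p$-slot is an automorphism of $O[m]$ over $O$. Following $\alpha$ by this automorphism brings one more free digit to the left of time $t+k$, for large $k$. So it multiplies $\delta$ by $p$. Using these automorphisms and their inverses, we arrange that $\delta=1$.

Now choose bijections $L_t\to P_z([t,t+k))$ and $R_t\to P_z([t-k,t))$, again periodically in $t$. With (5), they give bijections $F_z(I)\to P_z(I)$ for all intervals of length at least $2k$. At an infinite end of $I$ we simply omit the reference element. Each output coordinate is determined by the input, and by any endpoints of $I$, within a distance that is independent of $I$. We transfer these bijections to the other points of $O$ by the shift.

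*Step 3: markers.* Choose $K\ge2\ell$ so large that a sequence of period less than $\ell$ lies in $Z$ as soon as one of its $(2K+1)$-blocks occurs in $Z$. Take $\mathcal M$ from Proposition 2.2, and cut the fiber over each $z\in Z$ at the times $t$ with $\sigma^tz\in\mathcal M$.

Two sequences with periods less than $\ell$ are equal if they agree in $2\ell$ consecutive places. So if one of the resulting intervals $[t,t')$ has length at least $2\ell$, then $z$ agrees on $[t-\ell,t')$ with a single point of $Z$ of period less than $\ell$. This point is determined by any $2\ell$ consecutive coordinates in the interval. The same holds for infinite intervals.

Only finitely many periodic orbits occur here, so one value of $k$ serves for all of them. On intervals of length at least $2k$, use Step 2. On shorter intervals, use a bijection $F_z([t,t'))\to P_z([t,t'))$ chosen once for each word $z_{[t-\ell,t')}$. The result is a bijective block map $\lambda^{-1}(Z)\to Z[m]$ over $Z$, and hence a conjugacy. ∎

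## 5. Uniqueness of the reduced shift.

We first show that every tight cover is a product extension of each $Z_N$.

**Lemma 5.1.** Let $\gamma:S\to Q$ be a tight cover, and present $S$ as an edge shift on which $\lambda=\pi_N\gamma$ is a one-block map. Then $T_u$ has rank at most one for all sufficiently long words $u$.

**Proof.** Let $u$ be a nonempty word. By (3), $\operatorname{tr}T_u$ is the product of $\mu$ along $u$ if $u$ is a closed path of $\Gamma_N$. Otherwise it is $0$. In either case $\operatorname{tr}T_{uu}=(\operatorname{tr}T_u)^2$, so the exterior square $\wedge^2T_u$ has trace zero.

The matrices $\wedge^2T_u$ are closed under multiplication. Every positive power of an element of their linear span thus has trace zero, so the span is an algebra of nilpotent matrices. By Wedderburn's theorem, such an algebra is nilpotent. Hence $\wedge^2T_u=0$ for all long $u$. ∎

**Proposition 5.2.** For every tight cover $\gamma:S\to Q$ and every $N$, the extension $\pi_N\gamma$ is conjugate over $Z_N$ to some $Z_N[m]$. The function $m$ has the same periodic products as $\mu_N$.

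**Proof.** The second statement is (3). For the first, call a periodic orbit $O\subset Z_N$ *good* if $(\pi_N\gamma)^{-1}(O)$ is conjugate over $O$ to a product extension. By Lemmas 4.2 and 5.1, it suffices to show that all periodic orbits, at all levels $N$, are good.

Let $Z\subset Z_{N+1}$ be the preimage of $O$. We claim that $O$ is good if every periodic orbit of $Z$ is good.

A point of $Z$ above $z\in O$ is an independent choice, for each $t$, of an edge of $\Gamma_{N+1}$ from $z_{t-1}$ to $z_t$. So $Z$ is an irreducible SFT. For a prime $p$, let $Z^{(p)}\subset Z$ consist of the points that use only edges with $\mu$ prime to $p$. For the same reason, $Z^{(p)}$ is empty or an irreducible SFT.

If every periodic orbit of $Z$ is good, Lemma 4.2 identifies $(\pi_N\gamma)^{-1}(O)=(\pi_{N+1}\gamma)^{-1}(Z)$ with some $Z[m]$. By (3) and Proposition 2.1,
$$m=\mu_{N+1}f/(f\circ\sigma).$$
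On $Z^{(p)}$ the function $v_p\circ f$ is nonincreasing along orbits, since $m$ is an integer. By irreducibility it is constant there. Only finitely many of these constants are nonzero, so after multiplying $f$ by a rational number we may assume that they all vanish. By Lemma 4.1, $Z[m]$ is conjugate over $Z$ to $Z[\mu_{N+1}]$. By Theorem 3.2, the latter is conjugate over $O$ to $(\pi_N\beta)^{-1}(O)$, and so to $O[\mu_N]$. This proves the claim.

If some orbit were not good, the claim would give orbits $O_N\subset Z_N$ for all large $N$, none of them good, with $O_{N+1}$ lying over $O_N$. By compactness there is a point $q$ with $\pi_Nq\in O_N$ for all these $N$. By Lemma 3.3, $q$ is periodic and $\pi_N$ is one-to-one over $O_N$ for large $N$. By Lemma 3.4, so is $\pi_N\gamma$. Then $O_N$ is good, a contradiction. ∎

**Corollary 5.3.** For a tight cover $\gamma$, the number $n_\gamma(q)$ is finite at each heteroclinic point. Suppose $q_1,\dots,q_r$ are heteroclinic, and each goes to the periodic orbit from which the next one comes, cyclically. Then
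$$\prod_in_\gamma(q_i)=\prod_i\nu(q_i).$$

**Proof.** Choose $N$ so that Lemma 3.3(i) applies to the given points and to their limiting periodic points. Identify $\pi_N\gamma$ with $Z_N[m]$. Fibers over the images of the limiting orbits are single points, so $m=\mu_N=1$ on these images. Therefore
$$n_\gamma(q_i)=\prod_tm(\sigma^t\pi_Nq_i),\qquad \nu(q_i)=\prod_t\mu_N(\sigma^t\pi_Nq_i),$$
with almost all factors equal to $1$.

Join long central blocks of the points $\pi_Nq_i$, in phase along the limiting orbits, to form a closed path of $\Gamma_N$. The products of $m$ and of $\mu_N$ around this path are the two sides of the asserted equation. They agree by Proposition 5.2. ∎

**Theorem 5.4.** Let $\gamma_1:S_1\to Q$ and $\gamma_2:S_2\to Q$ be tight covers. The following are equivalent.

(i) $n_{\gamma_1}(q)=n_{\gamma_2}(q)$ for every heteroclinic point $q$.

(ii) For every $N$ there is a conjugacy $\alpha:S_1\to S_2$ with $\pi_N\gamma_2\alpha=\pi_N\gamma_1$.

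Condition (ii) says that $\gamma_1$ is a uniform limit of maps $\gamma_2\alpha$ with $\alpha$ a conjugacy.

**Proof.** Lemma 3.3(i) shows that (ii) implies (i). Assume (i) and fix $N$. By Proposition 5.2 we may take $S_i=Z_N[m_i]$, with $\pi_N\gamma_i$ the projection. Choose $\rho\ge1$ so that $m_1(z)$ and $m_2(z)$ depend only on $z_{[-\rho,\rho]}$. We will verify the hypotheses of Lemma 4.1.

*Step 1: a counting formula.* Let $x\in X$ be periodic and $z=\pi_N(Gx)$. Choose $k=k(x)\ge\rho$ as in Lemma 3.4, for both covers. Among the points of $\gamma_i^{-1}C^-(x)$ above $z$, only finitely many restrictions $s_{<k}$ occur. Write their number as $a_i(x)\,m_i(z;0,k)$. Similarly, let $b_i(x)\,m_i(z;-k,0)$ be the number of restrictions $s_{\ge-k}$ of points of $\gamma_i^{-1}C^+(x)$ above $z$. The numbers $a_i(x)$ and $b_i(x)$ are positive rationals. Their denominators are prime to $p$ if $m_i$ is prime to $p$ on the orbit of $z$.

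Let $x'$ be another periodic point, with data $z'$ and $k'$, and let $n\ge2k+2k'$. Suppose $\zeta\in Z_N$ satisfies $\zeta_{<2k}=z_{<2k}$ and $(\sigma^n\zeta)_{\ge-2k'}=z'_{\ge-2k'}$. Then
$$C=C^-(x)\cap\pi_N^{-1}(\zeta)\cap\sigma^{-n}C^+(x')$$
is a finite set of heteroclinic points. Above $\zeta$, the two outer conditions restrict only the coordinates before $k$ and those from $n-k'$ on. The other coordinates are free. Hence
$$|\gamma_i^{-1}C|=a_i(x)\,m_i(\zeta;0,n)\,b_i(x').\tag{6}$$
By (i), this number is the same for $i=1$ and $i=2$.

*Step 2: the function $f$.* For $2k+\rho\le t\le n-2k'-\rho$, equation (6) gives
$$\frac{a_1(x)\,m_1(\zeta;0,t)}{a_2(x)\,m_2(\zeta;0,t)}=\frac{m_2(\zeta;t,n)\,b_2(x')}{m_1(\zeta;t,n)\,b_1(x')}.\tag{7}$$
The left side involves $\zeta$ only before time $t+\rho$, and the right side only from time $t-\rho$ on. Any left half can be spliced to any right half that has the same block $\zeta_{[t-\rho,t+\rho)}$. So the common value in (7) depends only on that block.

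Every block of $Z_N$ extends to a point asymptotic to periodic points in both directions. Every periodic point of $Z_N$ is the image of a periodic point of $X$, by (3). Thus (7) defines a locally constant function $f:Z_N\to\mathbb Q_{>0}$, whose value at $\sigma^t\zeta$ is the common value of the two sides. Comparing $t$ with $t+1$ gives $m_2=m_1f/(f\circ\sigma)$.

*Step 3: the valuations of $f$.* Let $z\in Z_N$ have period $n_0$, and suppose $m_1$ is prime to $p$ on its orbit. Then so are $m_2$ and $\mu_N$, since all three have the same periodic products. We first find a periodic $x\in X$ with
$$\pi_N(Gx)=z,\qquad p\nmid[\operatorname{Stab}(x_{[0,N)}):\operatorname{Stab}(x)].\tag{8}$$

Choose a path $y_{[0,N)}\in z_N^-$ and a Sylow $p$-subgroup $P$ of its stabilizer. Suppose that $y_{[t-N,t)}\in z_t^-$ has been chosen and is fixed by $P$. Then $P$ permutes the $\mu(z_t)$ edges that extend this path to a member of $z_t$. Since $p\nmid\mu(z_t)$, it fixes one of them, which we take as $y_t$. Continuing, we obtain a right-infinite path fixed by $P$. Two of the paths $y_{[jn_0,jn_0+N)}$ coincide, say for $j<j'$. Repeating $y_{[jn_0,j'n_0)}$ gives a periodic point $x$ above $z$ that is fixed by $P$. It satisfies (8), because $x_{[0,N)}$ and $y_{[0,N)}$ lie in the same $G$-orbit.

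Now use (6) with $x'=x$, with $\zeta=z$, and with $n$ a large multiple of the period of $x$. Every point of $C$ goes from the orbit of $Gx$ to itself. By Corollary 5.3 with $r=1$, we have $|\gamma_i^{-1}C|=|\beta^{-1}C|$. By (1) and (2), $\beta^{-1}C$ is a product set whose $t$-th factor is

- a single edge, for $t<0$;
- $E(z_t)$, for $0\le t<n+N$;
- $E(Gx_{[n,t]})$, for $t\ge n+N$.

The sizes of the last factors telescope, and we obtain
$$a_i(x)\,m_i(z;0,n)\,b_i(x)=\mu_N(z;0,n+N)\,[\operatorname{Stab}(x_{[0,N)}):\operatorname{Stab}(x)].$$
The right side is prime to $p$, and each factor on the left has $v_p\ge0$. Hence $v_p(a_i(x))=0$ for $i=1,2$. Taking $t$ a multiple of $n_0$ in (7), we get $v_p(f(z))=0$. Lemma 4.1 now gives (ii). ∎

**Corollary 5.5.** Let $\phi$ be any action of a finite group on an SFT $X$. An SFT $S$ is conjugate to $X_\phi$ if and only if there is a factor map $S\to X/\phi$ under which each point $q$ has exactly $\nu(q)$ preimages. It suffices that this hold at heteroclinic points.

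**Proof.** Theorem 3.2 gives such a map on $X_\phi$. Any such map is tight, since $\nu=1$ at periodic points. Compare it with $\beta$ by Theorem 5.4. ∎

Thus $X_\phi$ depends only on the pair $(X/\phi,\nu)$. For instance, let $\psi$ be an action of a finite group $H$ on an SFT $Y$. Then $X_\phi$ and $Y_\psi$ are conjugate whenever some conjugacy $X\to Y$ carries $G$-orbits onto $H$-orbits. The equivariant case is Theorem 3.6 of [**SW05**].

For irreducible shifts there is a characterization that does not mention $\nu$.

**Theorem 5.6.** Let $X$ be irreducible. An SFT $S$ is conjugate to $X_\phi$ if and only if there is a factor map $S\to X/\phi$ that is injective on the set of periodic points and on the unstable set of some periodic point.

**Proof.** Let $x\in X$ be a periodic point containing every edge of $\Gamma$. Then $\nu(Gy)=1$ whenever $y$ is left asymptotic to $x$. By its definition, $\beta$ maps the unstable set of $\beta^{-1}(Gx)$ to such points $Gy$. So $\beta$ is injective there.

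Conversely, let $\gamma$ be a tight cover that is injective on the unstable set of a periodic point $\hat x$. Let $Gx=\gamma(\hat x)$, and let $O$ be its $\sigma$-orbit. By Lemma 3.4, $n_\gamma(q)=1$ for every heteroclinic point $q$ coming from $O$.

Choose a point $y$ that is left asymptotic to $x$, is right asymptotic to a shift of $x$, and contains every edge. Corollary 5.3 gives
$$1=\nu(Gy)=[\operatorname{Stab}(x):\operatorname{Stab}(y)].$$
So $\operatorname{Stab}(x)$ acts trivially on $X$. Hence $\nu(q)=1$ too for every $q$ coming from $O$.

Put $\tau=n_\gamma/\nu$, and let $q$ be any heteroclinic point, going from $O_1$ to $O_2$. By irreducibility there are points $q_1$ from $O$ to $O_1$, $q_2$ from $O$ to $O_2$, and $q_3$ from $O_2$ to $O$. By Corollary 5.3,
$$\tau(q_1)\tau(q)\tau(q_3)=1=\tau(q_2)\tau(q_3).$$
Since $\tau(q_1)=\tau(q_2)=1$, we get $\tau(q)=1$. Now apply Corollary 5.5. ∎

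**Theorem 5.7.** Let $\phi$ and $\psi$ be actions of finite groups $G$ and $H$ on SFTs $X$ and $Y$, with $X$ nonwandering. If $X/\phi$ and $Y/\psi$ are conjugate, then $X_\phi$ is conjugate to $Y_\psi$, and ${}_\phi X$ is conjugate to ${}_\psi Y$.

**Proof.** Let $\theta:X/\phi\to Y/\psi$ be a conjugacy. If $X$ and $Y$ are irreducible, then $\theta\beta:X_\phi\to Y/\psi$ satisfies the condition of Theorem 5.6 for $\psi$. So $X_\phi$ is conjugate to $Y_\psi$.

In general, periodic points are dense in $X$, and so in $Y/\psi$. They are then dense in $Y$, because the quotient map is open. Thus $X$ and $Y$ are disjoint unions of irreducible SFTs. Each quotient is a disjoint union of clopen transitive pieces, one for each group orbit of components, and $\theta$ matches these pieces. A piece and the corresponding part of the reduced shift are the quotient and the reduced shift of a single component under its setwise stabilizer. So the irreducible case applies to each piece.

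For the left-reduced shifts, replace $\sigma$ by $\sigma^{-1}$. ∎

**Example 5.8.** Let a nontrivial group $G$ act on the full shift on $G\cup\{0\}$ by left multiplication, fixing the extra symbol $0$. A point $Gx$ is described by the set of nonzero positions of $x$, together with the label $x_s^{-1}x_t$ for each pair $s<t$ of consecutive nonzero positions. The orbit of a finite block is described in the same way. So the quotient depends only on $|G|$. For instance, $\mathbb Z/4$ and $\mathbb Z/2\oplus\mathbb Z/2$ give conjugate quotients.

Choose a permutation of $G$ for each $n\ge1$, and apply it to the label of every pair at distance $n$. This gives uncountably many automorphisms $\theta$ of $Q$, all preserving $\nu$. There are only countably many block maps, so only countably many of these $\theta$ lift to $X$, or lift to $X_\phi$ through $\beta$. In particular, condition (ii) of Theorem 5.4 cannot be strengthened to $\gamma_2\alpha=\gamma_1$.

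**Example 5.9.** The following is a variant of the reducible example in [**SW05**]. Take states $0,1,\dots,n$, a loop at each state, and an edge from $0$ to each other state. Let $\mathbb Z/n$ permute the states $1,\dots,n$ cyclically. For every $n$, the quotient consists of two fixed points and one orbit joining them. But $\nu=n$ on that orbit, and
$$A_\phi=\begin{pmatrix}1&n\\0&1\end{pmatrix}.$$
The reduced shift has exactly $n$ nonperiodic orbits. So without the nonwandering hypothesis, one quotient can come from actions with infinitely many nonconjugate reduced shifts.

## 6. All tight covers in the irreducible case.

We now determine what happens when the unstable set is omitted from Theorem 5.6. For positive rationals, write $a\mid b$ if $b/a$ is an integer. A nonempty set of positive rationals with bounded denominators has a greatest common divisor in this sense.

**Definition 6.1.** A positive rational function $d$ on the orbits of states of $\Gamma$ is *admissible* if
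$$d(Gj)\ \big|\ d(Gi)\,[\operatorname{Stab}(i):\operatorname{Stab}(w)]$$
for every path $w$ from $i$ to $j$. For such $d$, put
$$A_d(Gi,Gj)=d(Gi)\,A_\phi(Gi,Gj)/d(Gj).$$

This is an integer matrix, since $A_\phi(Gi,Gj)$ is the sum of $\mu$ over the edges of $\Gamma_0$ from $Gi$ to $Gj$. The choice $d=1$ gives $A_\phi$, and $d(Gi)=|Gi|$ gives ${}_\phi A$.

**Theorem 6.2.** Let $X$ be irreducible. An SFT is the domain of a tight cover of $X/\phi$ if and only if it is conjugate to $X_{A_d}$ for some admissible $d$. There are only finitely many matrices $A_d$.

**Proof.** By irreducibility, $|G|\,d(Gi)/d(Gj)$ is an integer for all $i,j$ and all admissible $d$. This leaves finitely many choices for the ratios $d(Gi)/d(Gj)$, which proves the last statement.

*Step 1: covers from weights.* Suppose a positive rational function $d$ is defined on orbits of paths of all lengths, and that
$$d(U^+)\ \big|\ d(U)\ \big|\ d(U^-)\mu(U)\tag{9}$$
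for every $U$ of positive length. Iterating (9) shows that the restriction of $d$ to states is admissible. The numbers
$$a(U)=d(U^-)\mu(U)/d(U),\qquad b(U)=d(U)/d(U^+)$$
are integers. Define $m_N(z)=a(z_0)b(z_0)$ on $Z_N$, so that $Z_0[m_0]=X_{A_d}$.

For $z\in Z_N$, the values of $\mu$ on the edges of $\Gamma_{N+1}$ from $z_{t-1}$ to $z_t$ add up to $\mu(z_t)$. So $Z_{N+1}[m_{N+1}]$ is a product extension of $Z_N$, and the number of choices at time $t$ is
$$d(z_{t-1})\mu(z_t)/d(z_t)=b(z_{t-1})\,a(z_t).$$
Moving the first factor back by one time step gives a conjugacy with $Z_N[m_N]$ over $Z_N$.

These conjugacies yield compatible factor maps $X_{A_d}\to Z_N$, and hence a factor map $\gamma_d:X_{A_d}\to Q$. Let $Gy$ be heteroclinic and let $N$ be large. Since $m_N$ and $\mu_N$ have the same periodic products, both equal $1$ on the images of the limiting orbits of $Gy$. Lemma 3.3(i) and telescoping give
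$$n_{\gamma_d}(Gy)=\nu(Gy)\,\frac{d(Gy_{[s-N,s)})}{d(Gy_{[t-N,t)})}\qquad(s\ll0\ll t).\tag{10}$$
In particular, $\gamma_d$ is tight.

*Step 2: solutions of (9).* Consider a $G$-invariant family of finite or left-infinite paths, which we call *histories*. Assume that it is closed under appending an edge, and that every finite path is a terminal segment of some history. Give the histories $G$-invariant positive rational weights $\omega$, with bounded denominators, such that
$$\omega(he)=\omega(h)\,[\operatorname{Stab}(h):\operatorname{Stab}(he)].$$
Let $d(U)$ be the greatest common divisor of the weights of the histories that end with a member of $U$.

Clearly $d(U^+)\mid d(U)$. If $h$ ends with $u\in U^-$, the $\mu(U)$ edges $e$ with $ue\in U$ fall into orbits of $\operatorname{Stab}(h)$. So $\omega(h)\mu(U)$ is a sum of weights $\omega(he)$, and $d(U)$ divides it. Thus (9) holds.

*Step 3: every admissible function occurs.* Given an admissible $d_0$, take all finite paths as histories. Give a path $w$ starting at $i$ the weight $d_0(Gi)[\operatorname{Stab}(i):\operatorname{Stab}(w)]$. By admissibility, the resulting $d$ agrees with $d_0$ on states. Step 1 gives a tight cover with domain $X_{A_{d_0}}$.

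*Step 4: there are no others.* Let $\gamma:S\to Q$ be a tight cover, and fix a periodic orbit $O_*\subset Q$. For a periodic orbit $O$, put $\kappa(O)=n_\gamma(q)/\nu(q)$, where $q$ goes from $O$ to $O_*$. By Corollary 5.3 and irreducibility, this is independent of $q$, and
$$n_\gamma(q)=\nu(q)\,\kappa(O)/\kappa(O')\tag{11}$$
for every $q$ going from $O$ to $O'$. The denominator of $\kappa(O)$ divides $|G|$.

Take as histories the left-infinite paths $h$ that are left asymptotic to a periodic point $x$. Put
$$\omega(h)=\kappa(O)\,[\operatorname{Stab}(x):\operatorname{Stab}(h)],$$
where $O$ is the orbit of $Gx$. Let $d$ be the resulting solution of (9).

Let $u$ be a block of a periodic point $x'$ that contains a full period, and let $O'$ be the orbit of $Gx'$. A history $h$ ending with $u$ continues along $x'$ to a point $y$ with $\operatorname{Stab}(y)=\operatorname{Stab}(h)$. By (11),
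$$\omega(h)=\kappa(O)\nu(Gy)=\kappa(O')\,n_\gamma(Gy).$$
This is a multiple of $\kappa(O')$, and it equals $\kappa(O')$ when $h$ is a past of $x'$. Hence $d(Gu)=\kappa(O')$.

Now (10) and (11) show that $n_{\gamma_d}=n_\gamma$ at heteroclinic points. By Theorem 5.4, $S$ is conjugate to $X_{A_d}$. ∎

**Example 6.3.** In Example 3.7 of [**SW05**], the group $\mathbb Z/4$ acts on an irreducible SFT with two orbits of states, $G1$ and $G3$, whose stabilizers have orders $2$ and $1$. A function $d$ is admissible exactly when $d(G3)/d(G1)$ is $1$ or $2$. The resulting matrices are
$$A_\phi=\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad {}_\phi A=\begin{pmatrix}1&1\\4&1\end{pmatrix},$$
which Silver and Williams distinguish by their Bowen–Franks groups. So exactly two SFTs, up to conjugacy, cover this quotient tightly. The condition on an unstable set in Theorem 5.6 is therefore necessary.

## References

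[**AKM85**] R.L. Adler, B. Kitchens and B.H. Marcus, Finite group actions on shifts of finite type, *Ergod. Th. & Dynam. Sys.* **5** (1985), 1–25.

[**Bo83**] M. Boyle, Lower entropy factors of sofic systems, *Ergod. Th. & Dynam. Sys.* **3** (1983), 541–557.

[**BCE20**] M. Boyle, T.M. Carlsen and S. Eilers, Flow equivalence of $G$-SFTs, *Trans. Amer. Math. Soc.* **373** (2020), 2591–2657.

[**BS17**] M. Boyle and S. Schmieding, Finite group extensions of shifts of finite type: $K$-theory, Parry and Livšic, *Ergod. Th. & Dynam. Sys.* **37** (2017), 1026–1059.

[**Ep23**] J. Epperlein, Eventual conjugacy of free inert $G$-SFTs, arXiv:2309.08512.

[**Fi93**] U.-R. Fiebig, Periodic points and finite group actions on shifts of finite type, *Ergod. Th. & Dynam. Sys.* **13** (1993), 485–514.

[**Ka96**] J. Kari, Representation of reversible cellular automata with block permutations, *Math. Systems Theory* **29** (1996), 47–61.

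[**LM95**] D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding,* Cambridge University Press, 1995.

[**SW05**] D.S. Silver and S.G. Williams, An invariant of finite group actions on shifts of finite type, *Ergod. Th. & Dynam. Sys.* **25** (2005), 1985–1996; arXiv:math/0506285.

[**Ze15**] S. Zegowitz, Closed orbits in quotient systems, arXiv:1502.02693.
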